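# Localizing an operad algebra by splitting one map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casacuberta, Gutiérrez, Moerdijk and Vogt proved that, under a condition on tensor products, a homotopical localization of an algebra over a cofibrant coloured operad $P$ is again a $P$-algebra, uniquely up to homotopy. We give a shorter proof of the full theorem. The compatible algebra structures are the sections of one explicit map of operads $Q\to P$, and this map is a trivial fibration. The same map gives a necessary and sufficient condition for all the associated spaces of compatible structures to be contractible.

## 1. The theorem

We use the setting of [CGMV]. A *space* is a simplicial set throughout, or a $k$-space throughout, with the usual Quillen model structure. Let $\mathcal M$ be a simplicial, respectively topological, symmetric monoidal model category. Write $\mathrm{Map}$ for its enrichment and $\mathrm{map}$ for its homotopy function complexes. In the simplicial case, formulas involving elements of a space refer to simplices of arbitrary dimension.

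**Localizations.** A *homotopical localization* is a functor $L\colon\mathcal M\to\mathcal M$ with a natural map $\eta\colon \mathrm{Id}\to L$ such that:

> **(L)** For all objects $A$ and $B$, the object $LA$ is fibrant, $\eta_A$ is a cofibration, and $\mathrm{map}(\eta_A,LB)$ is a weak equivalence.

The definition in [CGMV] also requires $L$ to preserve weak equivalences and to be idempotent up to homotopy. We do not use these two conditions. A map $u$ is an *$L$-equivalence* if $Lu$ is a weak equivalence.

**Operads.** Fix a set $C$. All operads are $C$-coloured operads in spaces. Their weak equivalences and fibrations are defined componentwise, as in the model structure of [BM03, BM07].

For a signature $\sigma=(c_1,\dots,c_n;c)$ with $n\ge0$ and a map $f\colon X\to Y$ in $\mathcal M^C$, put
$$X_\sigma=X(c_1)\otimes\dots\otimes X(c_n),\qquad f_\sigma=f_{c_1}\otimes\dots\otimes f_{c_n}.$$
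For $n=0$ these are the unit object and its identity map.

A $P$-algebra structure on $X$ is an operad map $\alpha\colon P\to\mathrm{End}(X)$, where $\mathrm{End}(X)(\sigma)=\mathrm{Map}(X_\sigma,X(c))$. Given $\alpha$ and $f$, call a $P$-algebra structure $\gamma$ on $Y$ *compatible* if it makes $f$ a map of algebras, that is, if
$$\gamma(p)\circ f_\sigma=f_c\circ\alpha(p)\qquad\text{for all $\sigma$ and all $p\in P(\sigma)$.}$$

Following [CGMV], homotopies between structures are taken in $\mathrm{End}_P(Y)$. This is the suboperad of $\mathrm{End}(Y)$ obtained by deleting the components at which $P$ is empty.

A subset $J\subseteq C$ is an *ideal* relative to $P$ if $P(c_1,\dots,c_n;c)=\emptyset$ whenever $c\in J$ and some $c_i\notin J$.

**Theorem 1** ([CGMV, Theorem 6.1]). *Let $(L,\eta)$ be a homotopical localization on $\mathcal M$, let $P$ be a cofibrant operad, and let $J$ be an ideal relative to $P$. Let $(X,\alpha)$ be a $P$-algebra with every $X(c)$ cofibrant. Define $f\colon X\to Y$ by*
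$$f_c=\mathrm{id}_{X(c)}\quad(c\in J),\qquad f_c=\eta_{X(c)}\colon X(c)\to LX(c)\quad(c\notin J).$$
*Suppose that $f_\sigma$ is an $L$-equivalence whenever $P(\sigma)\ne\emptyset$. Then $Y$ has a compatible $P$-algebra structure. Any two such structures are left and right homotopic as maps $P\to\mathrm{End}_P(Y)$.*

## 2. Previous proofs and what is new

The shortest proof of Theorem 1 that I know in the literature is the original one. It adapts Berger and Moerdijk's proof [BM03, Theorem 3.5] of the homotopy invariance theorem of Boardman and Vogt [BV]. It constructs restricted endomorphism operads $\mathrm{End}_P(X)$ and $\mathrm{End}_P(Y)$, a restricted collection $\mathrm{Hom}_P(X,Y)$, and their pullback $\mathrm{End}_P(f)$. It then lifts $\alpha$ along
$$\tau\colon \mathrm{End}_P(f)\longrightarrow\mathrm{End}_P(X).$$
The argument is abstracted in [GRSØ1, Theorem 4.2] and [Gu, Lemma 4.1]. An enriched version of the theorem [GV, Theorem 5.2] simplifies the application to module spectra.

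For localizations compatible with the monoidal structure, Lawson [La, §12] gives an account using endomorphism operads, and Lurie [Lu, Proposition 2.2.1.9] gives an $\infty$-categorical one. The approaches of [Wh, WY, BW, CRT, GRSØ2] treat functoriality or more general operads. They use more machinery, namely model or semi-model structures on categories of algebras.

**What is new.** We work over $P$ and describe a compatible structure by its graph. This has three effects.

1. One suboperad $Q\subseteq P\times\mathrm{End}(Y)$, defined by one equation, replaces the four restricted objects. The operad $\mathrm{End}_P(Y)$ appears only because the statement names it. Restriction is unnecessary because an operad over $P$ is automatically empty wherever $P$ is.
2. No lemma about endomorphism operads is imported. We need neither the endomorphism operad of a map and its universal property, nor the factorization statement [CGMV, Proposition 1.2], nor the fibrancy of any operad.
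3. Only operations that come from $P$ have to be extended to $Y$. This gives the exact criterion of Proposition 2, which applies even when $\tau$ is not a trivial fibration.

The principle of lifting a cofibrant operad against a trivial fibration is taken from [BM03], and $Q\to P$ is isomorphic to the base change of $\tau$ along $\alpha$. The simplification lies in constructing this one map directly and dropping the surrounding apparatus. I do not claim a different lifting principle.

## 3. Proof of Theorem 1

Besides the model category axioms, we use three textbook facts.

- **(F1)** A tensor product of $n\geq1$ cofibrations between cofibrant objects is a cofibration between cofibrant objects. Indeed, the pushout-product axiom implies that tensoring with a cofibrant object preserves cofibrations, and $u\otimes v=(u\otimes 1)(1\otimes v)$.
- **(F2)** If $Z$ is fibrant, then $\mathrm{Map}(-,Z)$ sends cofibrations to fibrations (axiom SM7). On cofibrant objects it computes $\mathrm{map}(-,Z)$, after taking singular complexes in the topological case [Hi, Chapters 9 and 17].
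- **(F3)** In any model category, left homotopic maps with cofibrant source are right homotopic [Ho, Proposition 1.2.5].

Define
$$Q(\sigma)=\bigl\{(p,g)\in P(\sigma)\times\mathrm{Map}(Y_\sigma,Y(c))\;:\;g\circ f_\sigma=f_c\circ\alpha(p)\bigr\},\qquad q(p,g)=p.$$
Thus $q_\sigma\colon Q(\sigma)\to P(\sigma)$ is the pullback of $\mathrm{Map}(f_\sigma,Y(c))$ along $p\mapsto f_c\circ\alpha(p)$.

**Step 1. The compatible structures are the sections of $q$.** The collection $Q$ is a suboperad of $P\times\mathrm{End}(Y)$. It contains the units, and it is stable under permutations because the symmetry of $\otimes$ is natural. It is closed under composition because, for composable $(p,g)\in Q(\sigma)$ and $(p_i,g_i)\in Q(\sigma_i)$,
$$g\circ\bigotimes_i g_i\circ\bigotimes_i f_{\sigma_i}
=g\circ f_\sigma\circ\bigotimes_i\alpha(p_i)
=f_c\circ\alpha\bigl(p(p_1,\dots,p_n)\bigr).$$
By definition, a structure $\gamma$ is compatible exactly when its graph $(\mathrm{id},\gamma)$ lands in $Q$.

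**Step 2. The map $q$ is a trivial fibration.** If $P(\sigma)$ is empty, then $q_\sigma$ is an isomorphism. The same holds if all $c_i$ lie in $J$, including the case $n=0$, since $f_\sigma$ is then an identity.

Otherwise $c\notin J$, because $J$ is an ideal, so $Y(c)=LX(c)$. Call this object $Z$. By (L), (F1) and (F2), the map $\mathrm{Map}(f_\sigma,Z)$ is a fibration and computes $\mathrm{map}(f_\sigma,Z)$. Apply $\mathrm{map}(-,Z)$ to the equation
$$\eta_{Y_\sigma}\circ f_\sigma=Lf_\sigma\circ\eta_{X_\sigma}.$$
The two maps $\eta$ give weak equivalences by (L), and $Lf_\sigma$ gives one by hypothesis. Hence $f_\sigma$ does too. So $\mathrm{Map}(f_\sigma,Z)$ is a trivial fibration, and therefore so is its pullback $q_\sigma$.

**Step 3. Split $q$.** Since $P$ is cofibrant, $q$ has a section. This proves existence.

Given two sections $s$ and $s'$, choose a cylinder $P\sqcup P\rightarrowtail\mathrm{Cyl}(P)\xrightarrow{\sim}P$ and a lift in the square
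$$\begin{array}{ccc}
P\sqcup P&\xrightarrow{\ (s,s')\ }&Q\\
\downarrow&&\ \downarrow{\scriptstyle q}\\
\mathrm{Cyl}(P)&\longrightarrow&P.
\end{array}$$
The second projection of $Q$ lands in $\mathrm{End}_P(Y)$, since $Q$ is empty wherever $P$ is. Composing the lift with this projection gives a left homotopy between the two structures. By (F3), they are also right homotopic. ∎

**Remarks.** The proof does not need the unit of $\mathcal M$ to be cofibrant. For non-symmetric operads, omit the permutations in Step 1.

The last line of the proof in the arXiv version of [CGMV] asserts that $\mathrm{End}_P(Y)$ is fibrant. This can fail when $J\neq\emptyset$. In simplicial sets, take one colour, $J=C$, the initial operad $P$, and $X=\Delta^1$. The unary component is then $\mathrm{Map}(\Delta^1,\Delta^1)\cong\Delta^2$, which is not a Kan complex. As Step 3 shows, the assertion is not needed.

## 4. An exact criterion

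This section is not used in the proof of Theorem 1.

Let $P$ be any operad, $(X,\alpha)$ any $P$-algebra, and $f\colon X\to Y$ any map in $\mathcal M^C$. The definition of $q\colon Q\to P$ and Step 1 apply unchanged. The fibre of $q_\sigma$ over a point $p$ (a vertex, in the simplicial case) is the space of extensions of that one operation:
$$E(p)=\{g\in\mathrm{Map}(Y_\sigma,Y(c)) : g\circ f_\sigma=f_c\circ\alpha(p)\}.$$

For an operad $R$ and a simplicial set $K$, let $R^K$ be the operad with components $R(\sigma)^K$, using $|K|$ in the topological case. For an operad map $B\to P$, let $\mathrm{Str}(B)$ be the simplicial set whose $k$-simplices are the operad maps $B\to Q^{\Delta^k}$ lifting the constant family $B\to P\to P^{\Delta^k}$. These are the $\Delta^k$-families of $B$-algebra structures on $Y$ compatible with the induced $B$-algebra structure on $X$.

Spaces of algebra structures go back to Rezk [Re]. Related contractibility statements appear in [DL].

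**Proposition 2.** *Suppose that $\mathrm{Map}(f_\sigma,Y(c))$ is a fibration whenever $P(\sigma)\neq\emptyset$. The following are equivalent.*

1. *$E(p)$ is weakly contractible for every point $p$ of every $P(\sigma)$.*
2. *$q\colon Q\to P$ is a trivial fibration.*
3. *$\mathrm{Str}(B)$ is a contractible Kan complex for every operad map $B\to P$ with $B$ cofibrant.*

*Proof.* (1)⇒(2). Each $q_\sigma$ is a fibration with weakly contractible fibres, hence a trivial fibration.

(2)⇒(3). Let $k\ge0$. A map $\partial\Delta^k\to\mathrm{Str}(B)$, together with the constant family in $P^{\Delta^k}$, gives an operad map from $B$ to the target of
$$Q^{\Delta^k}\longrightarrow Q^{\partial\Delta^k}\times_{P^{\partial\Delta^k}}P^{\Delta^k}.$$
An extension over $\Delta^k$ is exactly a lift along the displayed map. That map is componentwise a trivial fibration, by SM7 for spaces. The lift exists because $B$ is cofibrant.

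(3)⇒(1). Let $B$ be the free operad on one operation of signature $\sigma$, so that operad maps $B\to R$ correspond to points of $R(\sigma)$. It is cofibrant because trivial fibrations are surjective on points. For the map $B\to P$ given by $p$, the simplicial set $\mathrm{Str}(B)$ is $E(p)$, or its singular complex in the topological case. ∎

In particular, under the hypotheses of Theorem 1 the space $\mathrm{Str}(P)$ of compatible structures is contractible. This form of existence and uniqueness uses only the lifting property of $P$. It does not use the existence of a model structure on operads.

By the fibration part of Step 2, the assumption of Proposition 2 holds in the setting of Theorem 1 even without the hypothesis on $L$-equivalences. That hypothesis can therefore be replaced by condition (1). The following example shows that (1) is strictly weaker.

**Example.** Let $\mathcal M$ be the category of $\mathbb Z$-graded abelian groups with discrete mapping spaces. Take the isomorphisms as weak equivalences, and all maps as fibrations and cofibrations. Then $LA=A/A_{>0}$ is a homotopical localization.

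Let $P$ be a cofibrant resolution of the associative operad, let $J=\emptyset$, and put
$$X=\mathbb Z[x,y]/(xy),\qquad \deg x=1,\quad\deg y=-1.$$
The map $f\colon X\to LX=\mathbb Z[y]$ is a surjective ring homomorphism. Hence every $E(p)$ is a point, and (1) holds.

However, $f\otimes f$ kills the nonzero degree-zero element $x\otimes y$, so it is not an $L$-equivalence. Moreover, consider the operation $X\otimes X\to X$ that sends $x\otimes y$ to $1$ and all other tensors of monomials to $0$. It has no extension to $LX$. Thus the map $\tau$ used in the earlier proofs is not surjective, although $q$ is a trivial fibration.

## References

- **[BW]** M. Batanin and D. White, *Left Bousfield localization and Eilenberg–Moore categories*, arXiv:1606.01537.
- **[BM03]** C. Berger and I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003), 805–831.
- **[BM07]** C. Berger and I. Moerdijk, *Resolution of coloured operads and rectification of homotopy algebras*, Contemp. Math. 431 (2007), 31–58.
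- **[BV]** J. M. Boardman and R. M. Vogt, *Homotopy Invariant Algebraic Structures on Topological Spaces*, Lecture Notes in Math. 347, Springer, 1973.
- **[CGMV]** C. Casacuberta, J. J. Gutiérrez, I. Moerdijk and R. M. Vogt, *Localization of algebras over coloured operads*, arXiv:0806.3983.
- **[CRT]** C. Casacuberta, O. Raventós and A. Tonks, *Comparing localizations across adjunctions*, arXiv:1404.7340.
- **[DL]** D. G. Davis and T. Lawson, *Commutative ring objects in pro-categories and generalized Moore spectra*, arXiv:1208.4519.
- **[Gu]** J. J. Gutiérrez, *Transfer of algebras over operads along derived Quillen adjunctions*, arXiv:1104.0584.
- **[GRSØ1]** J. J. Gutiérrez, O. Röndigs, M. Spitzweck and P. A. Østvær, *Motivic slices and colored operads*, arXiv:1012.3301.
- **[GRSØ2]** J. J. Gutiérrez, O. Röndigs, M. Spitzweck and P. A. Østvær, *On functorial (co)localization of algebras and modules over operads*, arXiv:1812.01715.
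- **[GV]** J. J. Gutiérrez and R. M. Vogt, *A model structure for coloured operads in symmetric spectra*, arXiv:1006.2316.
- **[Hi]** P. S. Hirschhorn, *Model Categories and Their Localizations*, Math. Surveys Monogr. 99, AMS, 2003.
- **[Ho]** M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, AMS, 1999.
- **[La]** T. Lawson, *An introduction to Bousfield localization*, arXiv:2002.03888.
- **[Lu]** J. Lurie, *Higher Algebra*, 2017.
- **[Re]** C. Rezk, *Spaces of algebra structures and cohomology of operads*, Ph.D. thesis, MIT, 1996.
- **[Wh]** D. White, *Monoidal Bousfield localizations and algebras over operads*, arXiv:1404.5197.
- **[WY]** D. White and D. Yau, *Bousfield localization and algebras over colored operads*, arXiv:1503.06720.
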